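\documentclass[11pt]{article}

\usepackage[top=1in, left=1.2in, right=1.2in, bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Negative energy and spectral criteria for blowup\\ in the Wadati-Konno-Ichikawa equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonzero Schwartz solution of the Wadati-Konno-Ichikawa equation whose conserved energy $H$ is nonpositive blows up, and we bound its lifespan explicitly. The proof rests on a monotonicity formula, and the threshold $H=0$ is optimal. We also show that a simple eigenvalue with $\im\lambda>|\re\lambda|$, alone on its vertical line, forces blowup whatever the rest of the spectrum may be. As a consequence, blowup occurs on an open dense subset of an explicit scale invariant region of initial data, with an optimal constant. Finally, a bursting soliton mixed with a smooth soliton of a different velocity blows up for all norming constants, except at one resonance, where there are global solutions of exponential growth.
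\end{abstract}

\section{Introduction}
We study the initial value problem for the Wadati-Konno-Ichikawa (WKI) equation \cite{WKI},
\begin{equation}\label{WKI}
iq_t+\left(\frac{q}{\sqrt{1+|q|^2}}\right)_{xx}=0,\qquad q(\cdot,0)=q_0,
\end{equation}
for $x\in\RR$ and $t\ge0$, with complex valued $q_0$ in the Schwartz space $\Sch$. The equation is an isospectral flow of the problem
\begin{equation}\label{spectral}
\psi_x=i\lambda\begin{pmatrix}1&iq\\-i\bar q&-1\end{pmatrix}\psi .
\end{equation}
Shimizu and Wadati \cite{SW} found the soliton attached to an eigenvalue $\lambda=\xi+i\eta$ in the upper half plane $\CC^+$. It is smooth if $\eta<|\xi|$. For $\eta=|\xi|$ it has an infinite peak and is called a bursting soliton.

Liu and Shimabukuro \cite{LS} asked whether an infinite peak can develop from smooth data. They derived an $N$-soliton formula and exhibited one two-soliton solution, with eigenvalues $1+i$, $2+i$ and particular norming constants, that becomes singular in finite time. The zero of its denominator is read from a plot. Small data give global solutions, by a theorem of Shimabukuro \cite{Sh}. Later work produced Darboux transformations \cite{ZQCH}, solutions with higher order poles \cite{ZRCH}, and long time asymptotic formulas \cite{WT,LTY}. The soliton resolution in \cite{LTY} assumes finitely many simple eigenvalues and no spectral singularities. We know of no earlier blowup criterion or lifespan bound for \eqref{WKI} that applies to general initial data.

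More is known for the short pulse equation, whose spectral problem is also of the form \eqref{spectral}. Liu, Pelinovsky and Sakovich \cite{LPS} proved wave breaking by the method of characteristics, which has no counterpart for the Schr\"odinger type equation \eqref{WKI}. Boutet de Monvel, Shepelsky and Zielinski \cite{BSZ} obtained a spectral condition for wave breaking from long time asymptotics. Their result is the closest precedent for our Theorem \ref{thm2}.

Our main result is that the sign of one conserved integral forces blowup in \eqref{WKI}, as in Glassey's theorem \cite{Gl} for the nonlinear Schr\"odinger (NLS) equation. It needs no spectral assumption and no symmetry. We use the known equivalences between the WKI, Heisenberg and cubic NLS equations \cite{Is,WS,Ha,ZT}, under which $q$ blows up exactly when the Heisenberg spin reaches the equator. The new ingredient is a bounded functional whose derivative is at most the energy as long as the spin stays in the upper hemisphere. It pairs two conservation laws, an idea familiar from bilinear virial identities \cite{PV}. The second new ingredient is a decay lemma along a ray, which only requires information on one vertical line of the spectral plane.

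The rest of the paper has five sections.

Section \ref{results} states the criteria and applies them to wave packets.

Section \ref{energy} derives the monotonicity formula and the lifespan bound.

Section \ref{spec} derives the spectral criterion.

Section \ref{one} uses one soliton solutions to show that the spectral criterion is optimal.

Section \ref{many} treats $N$-soliton solutions. They show that the energy criterion is optimal, and they include the example of \cite{LS}.

\section{Blowup criteria}\label{results}
A solution on $[0,T)$ means $q\in C^\infty([0,T);\Sch)$. By Lemma \ref{reduction} below, each $q_0\in\Sch$ has a unique maximal solution, and if its lifespan $T$ is finite, then
\begin{equation}\label{rate}
\|q(\cdot,t)\|_{L^\infty}\ge \frac{c}{T-t}\qquad\text{for some $c>0$ and all $t$ close to $T$.}
\end{equation}
Put $\rho=\sqrt{1+|q|^2}$ and $\mathbf n=\rho^{-1}(\re q,\im q,1)$, and write $\partial_y=\rho^{-1}\partial_x$, $dy=\rho\,dx$. The integrals
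\begin{equation}\label{MEH}
M=\int_\RR(\rho-1)\,dx,\qquad E=\frac14\int_\RR|\mathbf n_y|^2dy,\qquad
H=\frac14\int_\RR\Big(|\mathbf n_{yy}|^2-\frac54|\mathbf n_y|^4\Big)dy
\end{equation}
are conserved. We call $H$ the energy, because it is the Hamiltonian of the associated NLS solution.

\begin{theorem}\label{thm1}
If $q_0\in\Sch$ is nonzero and $H\le0$, then the solution of \eqref{WKI} blows up at a time
\begin{equation}\label{lifespan}
T\le\frac{2M^{1/2}E^{3/2}}{|H|+E/(25M^2)} .
\end{equation}
On the other hand, every pair of values $E>0$, $H>0$ is taken by a bounded solution with $T=\infty$.
\end{theorem}

Let $a(\lambda)$ be the scattering coefficient of $q_0$, recalled in Subsection \ref{jost}. It is continuous on $\CC^+\cup\RR$, and its zeros in $\CC^+$ are the eigenvalues of \eqref{spectral}. We say that an eigenvalue $\xi+i\eta\in\CC^+$ is \emph{separated} if it is a simple zero of $a$ and the only zero on the half line $\{\xi+i\tau:\tau\ge0\}$. Elsewhere $a$ may have real zeros, multiple zeros, or infinitely many zeros.

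\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] Suppose that $q_0\in\Sch$ has a separated eigenvalue $\xi+i\eta$. If $\eta>|\xi|$, then $T<\infty$. If $\eta=|\xi|$, then $\|q(\cdot,t)\|_{L^\infty}\to\infty$ as $t\to T$, whether $T$ is finite or not.
\item[(ii)] The set $\mathcal U\subset\Sch$ of data having some eigenvalue with $\eta>|\xi|$ is open, and $T<\infty$ on an open dense subset of $\mathcal U$.
\item[(iii)] The set $\mathcal U$ contains the open region
\begin{equation}\label{region}
MH<\tfrac23E^2 .
\end{equation}
Hence $T<\infty$ on an open dense subset of this region.
\item[(iv)] These conclusions fail for every wider sector $\eta>c|\xi|$, $c<1$, and for every constant larger than $\frac23$ in \eqref{region}.
\end{itemize}
\end{theorem}

We do not know whether the exceptional set in (ii) is empty. By Theorem \ref{thm1} it contains no datum with $H\le0$.

On the boundary $\eta=|\xi|$ both alternatives in (i) occur. Consider the $N$-soliton solutions, $N\ge2$, with eigenvalues $\lambda_j=\xi_j+i\eta_j\in\CC^+$ such that
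\begin{equation}\label{mix}
\xi_1,\dots,\xi_N\ \text{are distinct},\qquad \eta_1=|\xi_1|,\qquad \eta_j<|\xi_j|\quad(j\ge2).
\end{equation}
Set
\[
\nu_j=8\eta_j|\xi_j-\xi_1|,\qquad \omega=4\big[(\xi_2-\xi_1)^2+\eta_1^2-\eta_2^2\big].
\]

\begin{theorem}\label{thm3}
Assume \eqref{mix}, and assume that $\nu_2<\nu_j$ for $3\le j\le N$.
\begin{itemize}
\item[(i)] If $\omega\ne0$, then for all norming constants the $N$-soliton is smooth at some arbitrarily large times and singular at others. In particular, each of its smooth profiles blows up in finite time.
\item[(ii)] If $\omega=0$, there are norming constants for which $q_0\in\Sch$, $T=\infty$, and $e^{-\nu_2t}\|q(\cdot,t)\|_{L^\infty}$ has a finite positive limit as $t\to\infty$.
\end{itemize}
\end{theorem}

The eigenvalues $1+i$, $2+i$ of \cite{LS} give $\omega=4$, so the blowup found there happens for every choice of norming constants. The eigenvalues $1+i$, $2+i\sqrt2$ give $\omega=0$ and a global solution that grows like $e^{8\sqrt2\,t}$.

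To illustrate the first two theorems, take $q_0=A(x)e^{ikx}$ with a real $A\in\Sch$. Then $M$ does not depend on $k$, and as $k\to\infty$ formula \eqref{MEH} gives
\[
E=\frac{k^2}{4}\int_\RR\frac{A^2\,dx}{(1+A^2)^{3/2}}+O(1),\qquad
H=\frac{k^4}{16}\int_\RR\frac{A^2(4-A^2)}{(1+A^2)^{7/2}}\,dx+O(k^2).
\]
Let $A$ consist of a sufficiently long plateau of height $A_0$ between two fixed tails. If $A_0>2$, then $H<0$ for large $k$, and \eqref{lifespan} gives $T=O(1/k)$. For any $A_0>0$, the ratio $MH/E^2$ is close to $(4-A_0^2)/(1+A_0^2+\sqrt{1+A_0^2})$ for large $k$. Thus \eqref{region} already holds when $A_0\ge1.2$.

\section{Derivation of the energy criterion}\label{energy}
The transformations in the first two subsections are classical \cite{Is,WS,Ha,ZT}. We give them in the normalization that we need.

\subsection{Transformation to the Heisenberg equation}
For a solution $q$ of \eqref{WKI}, put
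\[
v=\frac q\rho,\qquad w=\frac1\rho,\qquad S=\begin{pmatrix}w&iv\\-i\bar v&-w\end{pmatrix},\qquad y=x+\int_{-\infty}^x(\rho-1)\,dx'.
\]
We give traceless Hermitian matrices the Euclidean norm defined by $X^2=|X|^2I$. Then $S$ is an isometric copy of $\mathbf n$, and it tends to $\sigma_3=\diag(1,-1)$ at both infinities. Equation \eqref{WKI} implies $\rho_t=-\partial_x\im(\bar vv_x)$, and therefore
\begin{equation}\label{dx}
dx=w\,dy+\im(\bar vv_y)\,dt .
\end{equation}
From \eqref{dx} and $w^2+|v|^2=1$ we get
\begin{equation}\label{form}
q\,dx+iv_x\,dt=v\,dy+i(wv_y-vw_y)\,dt .
\end{equation}
Equation \eqref{WKI} says that the form \eqref{form} is closed. In the variables $(y,t)$, the closedness of \eqref{dx} and of \eqref{form} are the diagonal and off-diagonal parts of the Heisenberg equation
\begin{equation}\label{HF}
S_t=i(SS_y)_y,\qquad S^2=I .
\end{equation}
Conversely, let $S$ solve \eqref{HF} with $S-\sigma_3$ Schwartz and $w>0$. Then $x=y-\int_{-\infty}^y(1-w)\,dy'$ is a diffeomorphism of $\RR$ satisfying \eqref{dx}, and $q=v/w$ is a Schwartz solution of \eqref{WKI}.

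\subsection{Transformation to the NLS equation}
Let $S$ solve \eqref{HF} with $S-\sigma_3$ Schwartz, without any sign condition on $w$. Define $G\in SU(2)$ by $G_y=\frac12GSS_y$ and $G\to I$ as $y\to-\infty$. Since $S$ and $S_y$ anticommute, $GSG^{-1}$ does not depend on $y$, and $Q=G_yG^{-1}$ is off-diagonal. With $R=G_tG^{-1}$ we have
\[
S=G^{-1}\sigma_3G,\qquad SS_y=2G^{-1}QG,\qquad S_t=G^{-1}[\sigma_3,R]G .
\]
Thus \eqref{HF} says that the off-diagonal part of $R$ is $i\sigma_3Q_y$. The diagonal part of the identity $Q_t-R_y+[Q,R]=0$ then gives
\begin{equation}\label{QR}
Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad R=i\sigma_3(Q_y+|u|^2I),
\end{equation}
and its off-diagonal part is
\begin{equation}\label{NLS}
iu_t+u_{yy}+2|u|^2u=0 .
\end{equation}

Equation \eqref{NLS} is globally well posed in $\Sch$ \cite{HNT}. Given a Schwartz solution $u$, the solution of $G_y=QG$ with $G(-\infty,t)=I$ satisfies $G_t=RG$. Hence $S=G^{-1}\sigma_3G$ solves \eqref{HF}, and $G(+\infty,t)$ does not depend on $t$. We write the second column of $G$ as $(h,g)^t$, so that
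\begin{equation}\label{hg}
h_y=ug,\qquad g_y=-\bar uh,\qquad g_t=i\bar u_yh-i|u|^2g,\qquad w=|g|^2-|h|^2=1-2|h|^2 .
\end{equation}
We call $u$ \emph{admissible} if $h\to0$ as $y\to+\infty$. This is equivalent to $S-\sigma_3$ being Schwartz. The formulas above show that $q_0\mapsto u(\cdot,0)$ is a homeomorphism of $\Sch$ onto the set of admissible potentials with $w>0$.

Differentiating $S=G^{-1}\sigma_3G$ gives $|S_y|^2=4|u|^2$ and $|S_{yy}|^2=4|u_y|^2+16|u|^4$. Therefore
\begin{equation}\label{MEHu}
M=\int_\RR(1-w)\,dy,\qquad E=\int_\RR|u|^2dy,\qquad H=\int_\RR(|u_y|^2-|u|^4)\,dy .
\end{equation}
These integrals are conserved for every admissible $u$, the first by \eqref{HF} and the others by \eqref{NLS}.

\begin{lemma}\label{reduction}
Let $q_0\in\Sch$, and let $w(y,t)$ come from the associated global solution of \eqref{NLS}. Then \eqref{WKI} has a unique maximal solution. Its lifespan $T\le\infty$ is the first positive time at which $w(\cdot,t)$ has a zero, and
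\begin{equation}\label{sup}
\big(1+\|q(\cdot,t)\|_{L^\infty}^2\big)^{-1/2}=\min_yw(y,t),\qquad 0\le t<T .
\end{equation}
If $T<\infty$, then \eqref{rate} holds.
\end{lemma}

\begin{proof}
The two transformations give existence, uniqueness and \eqref{sup} as long as $w>0$. If $w(y_0,T)=0$, then $w(y_0,t)\le C(T-t)$ by smoothness. This gives \eqref{rate} and excludes a continuation past $T$.
\end{proof}

\subsection{The monotonicity formula}
For $0\le t<T$ we have $|g|^2>\frac12$. We can therefore define
\[
\Gamma=\frac hg,\qquad \varphi=\arg g,\qquad J(t)=\int_\RR\varphi\,|u|^2dy,
\]
where $\varphi$ is the continuous branch that vanishes at $y=-\infty$. The condition $w>0$ is exactly $|\Gamma|<1$.

\begin{lemma}\label{mono}
For $0\le t<T$,
\begin{equation}\label{virial}
2J'(t)=H-D(t),\qquad D=\int_\RR\Big(|u_y-u^2\bar\Gamma|^2+(1-|\Gamma|^2)|u|^4\Big)dy\ge0,
\end{equation}
and
\begin{equation}\label{Jbound}
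|J(t)-J(0)|\le M^{1/2}E^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hg} and \eqref{NLS},
\[
\varphi_y=-\im(\bar u\Gamma),\qquad \varphi_t=\re(\bar u_y\Gamma)-|u|^2,\qquad (|u|^2)_t=-2\partial_y\im(\bar uu_y).
\]
Put $\alpha=\bar u\Gamma$ and $\beta=\bar uu_y$. One integration by parts gives
\[
J'=\int_\RR\big(\re(\alpha\bar\beta)-2\im\alpha\,\im\beta-|u|^4\big)dy
=\int_\RR\big(\re(\bar u^2\Gamma u_y)-|u|^4\big)dy .
\]
The integrand of $D$ equals $|u_y|^2-2\re(\bar u^2\Gamma u_y)+|u|^4$. Together with \eqref{MEHu}, this proves \eqref{virial}.

Since $g(+\infty,t)$ is constant, so is $\varphi_+=\varphi(+\infty,t)$. Moreover $|\Gamma|^2=\frac{1-w}{1+w}\le1-w$. Hence
\[
\Big|\varphi-\frac{\varphi_+}2\Big|\le\frac12\int_\RR|\varphi_y|\,dy\le\frac12\|u\|_{L^2}\|\Gamma\|_{L^2}\le\frac12(ME)^{1/2}.
\]
So $J(t)$ stays within $\frac12M^{1/2}E^{3/2}$ of the constant $\frac12\varphi_+E$, which proves \eqref{Jbound}.
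\end{proof}

\subsection{Derivation of \eqref{lifespan}}
Let $q_0\neq0$ and $H\le0$. We bound $D$ from below. Since $|S-\sigma_3|^2=2(1-w)$, the inequality $\|S_y\|_{L^2}^2\le\|S-\sigma_3\|_{L^2}\|S_{yy}\|_{L^2}$ gives
\begin{equation}\label{low}
E^2\le\frac M2\int_\RR(|u_y|^2+4|u|^4)\,dy=\frac M2\Big(H+5\int_\RR|u|^4dy\Big)\le\frac{5M}2\int_\RR|u|^4dy .
\end{equation}
By \eqref{hg}, $(u\bar g)_y=\bar g\,(u_y-u^2\bar\Gamma)$. As $\frac12<|g|^2\le1$, we obtain
\[
\|u\|_{L^\infty}^2\le2\|u\bar g\|_{L^\infty}^2\le2\|u\bar g\|_{L^2}\|(u\bar g)_y\|_{L^2}\le2(ED)^{1/2}.
\]
Thus $\int|u|^4dy\le2E^{3/2}D^{1/2}$, and \eqref{low} yields $D\ge E/(25M^2)$. Lemma \ref{mono} now gives
\[
t\Big(|H|+\frac{E}{25M^2}\Big)\le2\big(J(0)-J(t)\big)\le2M^{1/2}E^{3/2},\qquad 0\le t<T .
\]
This is \eqref{lifespan}. The last assertion of Theorem \ref{thm1} is proved in Subsection \ref{smoothN}.

\section{Derivation of the spectral criterion}\label{spec}
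In this section $u$ is an admissible solution of \eqref{NLS}, and $w$ is allowed to change sign.

\subsection{Jost solutions and scattering coefficients}\label{jost}
The Lax system of \eqref{NLS} is
\begin{equation}\label{Lax}
\phi_y=(i\lambda\sigma_3+Q)\phi,\qquad \phi_t=(-2i\lambda^2\sigma_3-2\lambda Q+R)\phi .
\end{equation}
The function $\psi=G^{-1}\phi$ solves $\psi_y=i\lambda S\psi$, which is \eqref{spectral} when $w>0$. As in \cite{LS}, put
\[
\theta(\lambda)=-2i\lambda y+4i\lambda^2t .
\]
We recall standard facts that hold for every Schwartz potential \cite{FT,APT}. For $\im\lambda\ge0$ there is a matrix $W(\lambda;y,t)$ such that $We^{-\theta\sigma_3/2}$ solves \eqref{Lax}, the first column of $W$ tends to $e_1$ as $y\to+\infty$, and the second tends to $e_2$ as $y\to-\infty$. It is holomorphic in $\CC^+$, continuous up to $\RR$, and tends to $I$ as $\lambda\to\infty$. Its columns never vanish and have length at most one. The second column of $W(0;y,t)$ is $(h,g)^t$.

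The coefficient $a(\lambda)=\det W=\lim_{y\to+\infty}W_{22}$ does not depend on $y$ or $t$. It differs from the coefficient of \cite{LS} by a nonvanishing exponential factor. On the real line, $W^*W$ has diagonal entries one and lower left entry $b(\lambda)e^{\theta}$, where $b\in\Sch$ and $|a|^2+|b|^2=1$. Admissibility means $b(0)=0$. The off-diagonal entries of $aW^*=(W^*W)\adj W$ read
\begin{equation}\label{jump}
W_{21}+a\overline{W_{12}}=be^{\theta}W_{22},\qquad W_{12}+a\overline{W_{21}}=\bar be^{-\theta}W_{11},\qquad\lambda\in\RR .
\end{equation}
The Volterra equation $W_{12}=\int_{-\infty}^ye^{2i\lambda(y-y')}uW_{22}\,dy'$ gives
\begin{equation}\label{large}
|W_{12}(i\tau;y,t)|\le\tfrac12(E/\tau)^{1/2},\qquad\tau>0 .
\end{equation}
Finally, the expansion of $\log a$ in conserved quantities gives
\begin{equation}\label{expansion}
-\log|a(i\tau)|=\frac{E}{2\tau}-\frac{H}{8\tau^3}+O(\tau^{-4}),\qquad\tau\to+\infty .
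\end{equation}

We also need an estimate near $\lambda=0$ that is uniform in $y$ and $t$.

\begin{lemma}\label{small}
For $\tau>0$ we have $|W_{12}(i\tau;y,t)-h(y,t)|\le(M\tau/2)^{1/2}$. Moreover, $-\log|a(i\tau)|=M\tau+O(\tau^{3/2})$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $m=G^{-1}W(i\tau)e_2$, and let $\Pi=\frac12(I+S)$, which is an orthogonal projection. Then $m_y=-2\tau\Pi m$. The difference $d=m-e_2$ vanishes at $y=-\infty$ and satisfies
\[
(|d|^2)_y=-4\tau\big(|\Pi d|^2+\re\langle\Pi d,\Pi e_2\rangle\big)\le\tau|\Pi e_2|^2=\frac\tau2(1-w).
\]
Hence $|d|^2\le M\tau/2$, which is the first claim because $G$ is unitary. Since $G(+\infty)$ is diagonal, $|a(i\tau)|=|m_2(+\infty)|$. The second claim follows from
\[
m_2(+\infty)=1-\tau\int_\RR\big((1-w)m_2-i\bar vm_1\big)dy=1-M\tau+O(\tau^{3/2}).\qedhere
\]
\end{proof}

\subsection{Adding and removing an eigenvalue}\label{dress}
We use the classical Darboux transformation in the following form; see \cite{FT,DP}. Let $u^0$ be a Schwartz solution of \eqref{NLS} with matrix $W^0$ and coefficients $a^0,b^0$. Let $\zeta=\xi+i\eta\in\CC^+$, and let $\phi$ be a solution of \eqref{Lax} for $u^0$ at $\lambda=\zeta$ that is parallel to neither column of $W^0(\zeta)$. Let $P(y,t)$ be the orthogonal projection onto $\phi(y,t)$. Then $u=u^0-4\eta P_{12}$ is a Schwartz solution of \eqref{NLS}, and
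\begin{equation}\label{Darboux}
W=BW^0,\qquad B(\lambda)=I-\frac{2i\eta}{\lambda-\bar\zeta}\,P,\qquad a=\frac{\lambda-\zeta}{\lambda-\bar\zeta}\,a^0,\qquad b=b^0 .
\end{equation}
Conversely, every $u$ with $a(\zeta)=0$ arises in this way, with $I-P$ the projection onto its eigenfunction. Since $b=b^0$, the solution $u$ is admissible if and only if $u^0$ is.

For fixed $u^0$, the condition on the pair $(\zeta,\phi(0,0))$ is open, and $u(\cdot,0)\in\Sch$ depends continuously on this pair. Indeed, continuity on bounded intervals is clear. As $y\to+\infty$, the ratio $f=\phi_1/\phi_2$ tends to zero and solves $f_y=2i\zeta f+u^0+\overline{u^0}f^2$. Since $\re(2i\zeta)<0$, a solution that is small at one large value of $y$ stays small and decays rapidly with all its derivatives, uniformly for nearby parameters. The same holds for $1/f$ as $y\to-\infty$, and $P_{12}=f/(1+|f|^2)$.

\subsection{Decay along a ray}

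\begin{lemma}\label{ray}
Let $\xi\in\RR$, and suppose that $a(\xi+i\tau)\ne0$ for all $\tau\ge0$. If $t\to+\infty$ and $y/(4t)\to\xi$, then $h(y,t)\to0$, and $W_{12}(\lambda;y,t)\to0$, $W_{21}(\lambda;y,t)\to0$ for each $\lambda\in\CC^+$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds in two quadrants.} Put $s=y/(4t)$, so that
\[
|e^{\theta(\lambda)}|=e^{-8t(\re\lambda-s)\im\lambda}.
\]
Thus $|e^{\pm\theta}|\le1$ in the quadrant $\Omega_\pm=\{\im\lambda\ge0,\ \pm(\re\lambda-s)\ge0\}$. There is $c\in(0,1)$ such that, for all $s$ close to $\xi$, we have $|a|\ge c$ on the common side of these quadrants.

Let $\Psi(\lambda;y,t)$ be the matrix solution of \eqref{Lax} that equals $I$ at $y=t=0$. It is entire in $\lambda$ and unitary for real $\lambda$. With $Z(\lambda)=W(\lambda;0,0)$ we have $We^{-\theta\sigma_3/2}=\Psi Z$. Hence the entire function $X=e^{\theta/2}\Psi$ satisfies
\begin{equation}\label{X}
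aX=W\diag(1,e^\theta)\adj Z .
\end{equation}
The right side has operator norm at most $2$ in $\Omega_+$. As $a\to1$ at infinity, $X$ is bounded in $\Omega_+$. Its norm is one on the horizontal side and at most $2/c$ on the vertical side. By the Phragm\'en-Lindel\"of principle, $\|X\|\le2/c$ in $\Omega_+$. The second row of \eqref{X} is
\[
a\,(X_{21},X_{22})=W_{21}\,(Z_{22},-Z_{12})+e^\theta W_{22}\,(-Z_{21},Z_{11}).
\]
The lengths of the columns of $Z$ are bounded below on $\CC^+\cup\RR$. This gives the first of the estimates
\begin{equation}\label{divide}
|W_{21}|\le C(|a|+|e^{\theta}|)\ \text{ in }\Omega_+,\qquad |W_{12}|\le C(|a|+|e^{-\theta}|)\ \text{ in }\Omega_- ,
\end{equation}
with $C$ independent of $y$ and $t$. The second follows in the same way from the first row of $ae^{-\theta/2}\Psi=W\diag(e^{-\theta},1)\adj Z$.

\emph{Step 2: passage to a limit.} Take any sequence with $t\to+\infty$ and $s\to\xi$. By Montel's theorem, along a subsequence $W$ converges locally uniformly in $\CC^+$ to a bounded holomorphic matrix $Y$. By the Poisson formula, the boundary values converge weakly-$*$ in $L^\infty(\RR)$. Estimate \eqref{divide} gives $|Y_{12}Y_{21}|\le C|a|$ for $\re\lambda\ne\xi$, hence throughout $\CC^+$. So
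\[
F=Y_{12}Y_{21}/a
\]
is bounded and holomorphic in $\CC^+$.

\emph{Step 3: the limit is diagonal.} The integral of $e^\theta W_{22}$ over a compact subinterval of $(\xi,\infty)$ tends to zero. To see this, deform the interval into the semicircle above it and use dominated convergence. Hence $e^\theta W_{22}\to0$ weakly-$*$ on $(\xi,\infty)$. Likewise $e^{-\theta}W_{11}\to0$ weakly-$*$ on $(-\infty,\xi)$. We pass to the limit in \eqref{jump} and use that $a\ne0$ almost everywhere on $\RR$. The result is
\[
F=-|Y_{12}|^2\ \text{ a.e. on }(\xi,\infty),\qquad F=-|Y_{21}|^2\ \text{ a.e. on }(-\infty,\xi).
\]
A bounded holomorphic function with real boundary values is constant, and $F(i\tau)\to0$ as $\tau\to\infty$ by \eqref{large}. Thus $F=0$. Each of the bounded holomorphic functions $Y_{12}$ and $Y_{21}$ then has zero boundary values on a half line, so both vanish identically.

The sequence was arbitrary, so $W_{12}$ and $W_{21}$ tend to zero in $\CC^+$. By Lemma \ref{small}, $\limsup|h|\le(M\tau/2)^{1/2}$ for every $\tau>0$. Hence $h\to0$.
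\end{proof}

\subsection{Derivation of Theorem \ref{thm2} (i)--(iii)}
\emph{Part (i).} Let $\zeta=\xi+i\eta$ be separated, and remove it as in \eqref{Darboux}. Then Lemma \ref{ray} applies to $u^0$. As $W^0(\zeta)$ is invertible, $P$ is the projection onto
\[
W^0(\zeta;y,t)\begin{pmatrix}1\\z\end{pmatrix},\qquad z=ke^{\theta(\zeta)},\qquad |z|=|k|e^{2\eta(y-4\xi t)},
\]
for some constant $k\ne0$.

Consider the interval $|y-4\xi t|\le\sqrt t$ as $t\to\infty$. On it, $h^0$ and the off-diagonal entries of $W^0(\zeta)$ tend to zero uniformly. The diagonal entries therefore eventually have moduli between $\frac12|a^0(\zeta)|$ and $1$. It follows that $P_{11}\to1$ at the left endpoint and $P_{11}\to0$ at the right endpoint. For large $t$ there is thus a point $y(t)$ in the interval with $P_{11}=\frac12$. At this point $|P_{12}|=\frac12$ and $|B_{12}(0)|=\eta/|\zeta|$. Since $h=B_{11}(0)h^0+B_{12}(0)g^0$ and $|g^0|\to1$, we obtain
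\begin{equation}\label{limit}
\lim_{t\to\infty}w(y(t),t)=1-\frac{2\eta^2}{|\zeta|^2}=\frac{\xi^2-\eta^2}{\xi^2+\eta^2}.
\end{equation}
Both claims follow from Lemma \ref{reduction}.

\medskip
\emph{Part (ii).} The set $\mathcal U$ is open by Hurwitz's theorem. Let $\mathcal B$ be the set of data for which $w(y,t)<0$ at some point with $t>0$. It is open, since the NLS flow is continuous on $\Sch$, and $T<\infty$ on it. We show that $\mathcal B\cap\mathcal U$ is dense in $\mathcal U$.

Let $q_0\in\mathcal U$ have an eigenvalue $\zeta$ in the open sector, and represent $u$ as in \eqref{Darboux}. The function $a^0$ has at most countably many zeros in $\CC^+$, and its real zeros form a null set. So there are $\zeta_n\to\zeta$ in the open sector such that $a^0$ has no zero with real part $\re\zeta_n$. Add $\zeta_n$ to $u^0$, keeping the vector $\phi(0,0)$ fixed. By Subsection \ref{dress}, for large $n$ this gives admissible potentials that converge to $u(\cdot,0)$ in $\Sch$. They eventually satisfy $w>0$ at $t=0$, and so correspond to data converging to $q_0$. For these data $\zeta_n$ is a separated eigenvalue, and they belong to $\mathcal B$ by \eqref{limit}.

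\medskip
\emph{Part (iii).} Let $\lambda_j=\xi_j+i\eta_j$ be the zeros of $a$ in $\CC^+$, counted with multiplicity. Since $|a|\le1$ and $a\to1$ at infinity, the canonical factorization of $a$ gives
\[
-\log|a(i\tau)|=\sum_j\log\left|\frac{i\tau-\bar\lambda_j}{i\tau-\lambda_j}\right|+\frac1\pi\int_\RR\frac{\tau\,d\mu(s)}{s^2+\tau^2}
\]
with a measure $\mu\ge0$. The zeros and the support of the singular part of $\mu$ are bounded, and $\sum\eta_j<\infty$. The density $-\frac12\log(1-|b|^2)$ of $\mu$ decays rapidly at infinity. Expanding as $\tau\to\infty$ and comparing with \eqref{expansion}, we get the trace formulas
\begin{equation}\label{trace}
E=4\sum_j\eta_j+\frac2\pi\mu(\RR),\qquad H=\frac{16}3\sum_j\eta_j(3\xi_j^2-\eta_j^2)+\frac8\pi\int_\RR s^2d\mu .
\end{equation}
Let $\kappa=4\sum_j\eta_j\delta_{\lambda_j}+\frac2\pi\mu$, a measure of total mass $E$. Divide the factorization by $\tau$ and let $\tau\to0$. Lemma \ref{small} and Fatou's lemma give
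\[
M\ge2\sum_j\frac{\eta_j}{|\lambda_j|^2}+\frac1\pi\int_\RR\frac{d\mu}{s^2}=\frac12\int|\lambda|^{-2}d\kappa .
\]
If $q_0\notin\mathcal U$, then $3\xi_j^2-\eta_j^2\ge|\lambda_j|^2$ for all $j$, and so $H\ge\frac43\int|\lambda|^2d\kappa$. The Cauchy-Schwarz inequality yields $MH\ge\frac23E^2$. This proves (iii).

\section{One soliton solutions and optimality in Theorem \ref{thm2}}\label{one}
Adding $\xi+i\eta$ to $u^0=0$ gives the soliton
\begin{equation}\label{soliton}
|u|=2\eta\sech r,\qquad w=1-\frac{2\eta^2}{\xi^2+\eta^2}\sech^2r,\qquad r=2\eta(y-4\xi t)+\log|k| .
\end{equation}
Here $M=2\eta/(\xi^2+\eta^2)$, and \eqref{trace} gives
\[
\frac{MH}{E^2}=\frac23\cdot\frac{3\xi^2-\eta^2}{\xi^2+\eta^2}.
\]
For $\eta<|\xi|$ this is a global smooth solution of \eqref{WKI} with a separated eigenvalue. The ratio tends to $\frac23$ as $\eta\to|\xi|$. Theorem \ref{thm2} (iv) therefore follows from the next lemma.

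\begin{lemma}
Every soliton with $\eta<|\xi|$ has a neighborhood in $\Sch$ on which $T=\infty$.
\end{lemma}

\begin{proof}
Otherwise there are data converging to the soliton, with NLS solutions $u_n$, and points $(y_n,t_n)$ where $w_n=0$. The NLS soliton is orbitally stable in $H^1$, by \cite{CL} and Galilean invariance. That is, the $H^1$ distance from $u_n(\cdot,t)$ to the set of its translates and phase rotations tends to zero uniformly in $t$. Along a subsequence, $u_n(\cdot+y_n,t_n)$ therefore converges locally uniformly to a function $u_*$, which is either zero or a member of that set.

By \eqref{hg}, along a further subsequence the unit vectors $(h_n,g_n)(\cdot+y_n,t_n)$ converge locally uniformly to a solution $(h_*,g_*)$ of $h_y=u_*g$, $g_y=-\bar u_*h$. We have $|h_*(0)|^2=\frac12$. Since $2\int|h_n|^2dy=M_n$ is bounded, $h_*\in L^2$. As $u_*$ is integrable, $h_*$ has a limit at $-\infty$, and this limit must be zero. Thus $(h_*,g_*)^t$ is, up to a constant phase, the second column of the matrix $G$ of $u_*$. Then $|h_*|^2\le\eta^2/(\xi^2+\eta^2)<\frac12$ by \eqref{soliton}, a contradiction.
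\end{proof}

\section{$N$-soliton solutions}\label{many}
The $N$-soliton with distinct eigenvalues $\lambda_1,\dots,\lambda_N$ and norming constants $k_j\ne0$ is obtained from zero by $N$ transformations \eqref{Darboux}. Thus $W=B_N\cdots B_1$, where $P_j$ is the projection onto
\[
(B_{j-1}\cdots B_1)(\lambda_j)\begin{pmatrix}1\\z_j\end{pmatrix},\qquad z_j=k_je^{\theta(\lambda_j)} .
\]
These are the reflectionless solutions of \cite{LS}, and the $k_j$ are nonzero multiples of the constants $\beta_j$ used there. The profile $q(\cdot,t)$ is smooth when $\min_yw(y,t)>0$ and singular otherwise.

The result does not depend on the order in which the eigenvalues are added. Indeed, two such products have the same determinant and the same kernels at the $\lambda_j$, and they are unitary on $\RR$. Their quotient is then a rational matrix without poles, equal to $I$ at infinity.

The construction shows that $w=\mathsf w(z_1,\dots,z_N)$, where $\mathsf w$ is a smooth function on the product of $N$ Riemann spheres. It is invariant under a common rotation $z_j\mapsto e^{i\chi}z_j$. Suppose that $z_j\in\{0,\infty\}$ for all $j\ne\ell$. If $\lambda_\ell$ is added last, all other factors are diagonal, and
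\begin{equation}\label{edge}
\mathsf w=1-\frac{2\eta_\ell^2}{|\lambda_\ell|^2}\sech^2\big(\log|z_\ell|-c_\ell\big).
\end{equation}
The real constant $c_\ell$ depends on the eigenvalues and on which $z_j$ are infinite.

\subsection{The case of smooth solitons (end of the proof of Theorem \ref{thm1})}\label{smoothN}
Let the $\xi_j$ be distinct. We have $|z_j|=|k_j|e^{2\eta_j(y-4\xi_jt)}$. So at any limit point of $(z_1,\dots,z_N)$ as $t\to\infty$, at most one coordinate differs from $0$ and $\infty$. By \eqref{edge},
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\ \min_yw(y,t)\ge\min_j\frac{\xi_j^2-\eta_j^2}{\xi_j^2+\eta_j^2}.
\end{equation}
Given $E>0$ and $H>0$, take all $\eta_j$ equal to $\eta=E/(4N)$, with $N$ so large that $\eta^2<H/(4E)$. We can then choose distinct $\xi_j>\eta$ with
\[
\frac1N\sum_{j=1}^N\xi_j^2=\frac{H}{4E}+\frac{\eta^2}3 .
\]
By \eqref{trace}, this $N$-soliton has the prescribed $E$ and $H$. By \eqref{liminf}, $w$ is bounded below by a positive constant from some time $t_0$ on. The profile at time $t_0$ is the required initial datum.

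\subsection{The case of one bursting soliton (proof of Theorem \ref{thm3})}
For $j\ge2$, put $p_j=z_j$ if $\xi_j>\xi_1$ and $p_j=1/\bar z_j$ if $\xi_j<\xi_1$. Since $2\eta_1^2=|\lambda_1|^2$, formula \eqref{edge} shows that
\[
\mathsf w=\tanh^2r\quad\text{when }p_2=\dots=p_N=0,\qquad\text{where }\ r=\log|z_1|-c_1 .
\]
Along the solution, $r$ equals $2\eta_1(y-4\xi_1t)$ plus a constant. The argument for \eqref{liminf} shows that, for large $t$, the function $w$ is bounded below by a positive constant on $|r|\ge1$.

On $|r|\le1$ we have $|p_j|=O(e^{-\nu_jt})$. From $\im\theta(\lambda_j)=-2\xi_jy+4(\xi_j^2-\eta_j^2)t$ we see that $\bar z_1p_2$ equals $e^{(-\nu_2+i\omega)t}$ times a smooth nonvanishing function of $r$. Taylor's formula and the rotation invariance give
\[
\mathsf w=\tanh^2r+\sum_{j\ge2}\re\big(C_j(r)\bar z_1p_j\big)+O\Big(\sum_{j\ge2}|p_j|^2\Big)
\]
with smooth $C_j$. Hence, for a smooth function $K$ and uniformly on $|r|\le1$,
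\begin{equation}\label{wexp}
w=\tanh^2r+e^{-\nu_2t}\big[\re\big(K(r)e^{i\omega t}\big)+o(1)\big],\qquad t\to\infty .
\end{equation}

We claim that $C_2(0)\ne0$, so that $K(0)\ne0$. Fix $z_1$ with $r=0$, set $p_j=0$ for $j\ge3$, and let $p_2\to0$. Add $\lambda_3,\dots,\lambda_N$ first, then $\lambda_2$, and $\lambda_1$ last. The first $N-2$ factors are diagonal. With all matrices evaluated at $\lambda=0$, we get
\begin{equation}\label{two}
|h|=\big|(B_1)_{12}(B_2)_{22}+(B_1)_{11}(B_2)_{12}\big| .
\end{equation}
Here $(P_1)_{11}=\frac12+O(|p_2|)$. Thus $|(P_1)_{12}|=\frac12+O(|p_2|^2)$, and $(B_1)_{11}$ and $(B_1)_{12}$ both have modulus $2^{-1/2}+O(|p_2|^2)$. The projection $P_2$ is onto $(d_1,d_2z_2)^t$ for some nonzero constants $d_1,d_2$. Thus $(B_2)_{12}=c\,\bar p_2+O(|p_2|^3)$ with $c\ne0$, and $|(B_2)_{22}|=1+O(|p_2|^2)$. The first term in \eqref{two} is therefore smooth in $p_2$ with modulus $2^{-1/2}+O(|p_2|^2)$, while the second is a nonzero multiple of $\bar p_2$ up to $O(|p_2|^2)$. It follows that
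\[
\mathsf w=1-2|h|^2=\re(c'p_2)+O(|p_2|^2),\qquad c'\ne0,
\]
which proves the claim.

Replacing $K(r)$ by $K(0)$ in \eqref{wexp} causes an error of at most $C|r|e^{-\nu_2t}$, and $\tanh^2r-C|r|e^{-\nu_2t}\ge-C'e^{-2\nu_2t}$ on $|r|\le1$. Comparing with the value at $r=0$, we conclude that
\begin{equation}\label{minw}
\min_yw(y,t)=e^{-\nu_2t}\big[\re\big(K(0)e^{i\omega t}\big)+o(1)\big],\qquad t\to\infty .
\end{equation}

If $\omega\ne0$, the right side of \eqref{minw} takes both signs at arbitrarily large times. With Lemma \ref{reduction}, this proves (i).

Let $\omega=0$. Multiplying $k_2$ by $e^{i\chi}$ multiplies $K$ by $e^{i\chi}$, so we may arrange that $\re K(0)>0$. Then $\min_yw>0$ for all $t\ge t_0$. Moving the origin of time to $t_0$ only changes the norming constants, and (ii) follows from \eqref{sup} and \eqref{minw}.

\end{document}
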